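\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\mub}{\mu_\beta}
\newcommand{\clX}{\overline{X}_\eps}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The optimal threshold for doubling and Poincar\'e inequalities
under uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Let $\mu$ be a measure on a locally compact Gromov hyperbolic space, doubling
with constant $C_d$ for radii up to $R_0$. For roughly starlike spaces,
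Bj\"orn, Bj\"orn and Shanmugalingam proved that $e^{-\be d(\cdot,z_0)}\,d\mu$
is globally doubling on the uniformized space, and that uniformly local
Poincar\'e inequalities become global, when $\be>\frac{17}{3}(\log C_d)/R_0$.
We show that the best possible factor in place of $\frac{17}{3}$ is
$\frac94$. The endpoint is included, and rough starlikeness is not needed.
We also determine the exact set of admissible $\be$ for each individual space.

\medskip
\noindent\emph{Key words and phrases}: doubling measure, Gromov hyperbolic
space, Poincar\'e inequality, shadow, uniformization, volume growth.
}

\section{Introduction}

The uniformization of Bonk--Heinonen--Koskela~\cite{BHK} turns a locally
compact Gromov $\de$-hyperbolic space $(X,d)$ into a bounded uniform space
$X_\eps=(X,d_\eps)$. Here $z_0\in X$ is fixed, $0<\eps\le\eps_0(\de)$, and
\[
 d_\eps(x,y)=\inf_\gamma\int_\gamma e^{-\eps d(\cdot,z_0)}\,ds,
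\]
where $\gamma$ ranges over the rectifiable curves from $x$ to $y$.
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} added measures to this
construction by letting
\[
 d\mub=e^{-\be d(\cdot,z_0)}\,d\mu,\qquad \be>0.
\]
Suppose that $X$ is roughly starlike and that $\mu$ is doubling with constant
$C_d$ for radii up to $R_0$. Their main result \cite[Theorem~1.1]{BBS} says
that if
\[
 \be>\frac{17\log C_d}{3R_0},
\]
then $\mub$ is globally doubling on $X_\eps$, and a uniformly local
Poincar\'e inequality for $\mu$ gives a global one for $\mub$. They did not
expect $\frac{17}3$ to be best possible, and used regular trees to show that
the best factor is at least $1$, see \cite[Example~4.4]{BBS}.

Butler~\cite{Butler} extended their theorem to uniformizations by Busemann
functions. He also obtained better thresholds in the presence of a cocompact
group action. In particular, for universal covers of closed negatively curved
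manifolds he showed that the sharp threshold is the volume entropy. For the
related sphericalization of uniform spaces, sharp conditions are due to
Korte--Rogovin--Shanmugalingam--Takala~\cite{KRST}.

The following two theorems are our main results. Together they show that the
best factor for general spaces is $\frac94$. We extend $\mub$ by zero to the
completion $\clX$ of $X_\eps$.

\begin{thm}\label{thm-main}
Let $X$ be a locally compact Gromov $\de$-hyperbolic space, and let $\mu$ be
doubling on $X$ for radii up to $R_0$, with constant $C_d$. Let
$0<\eps\le\eps_0(\de)$, $1\le p<\infty$ and
\[
 \be\ge\frac{9\log C_d}{4R_0},\qquad\text{or more generally}\qquad
 \be>\be_1:=\frac{3\log(C_d^3-C_d^2)}{4R_0}.
\]
Then the following hold.
\begin{enumerate}
\item The measure $\mub$ is globally doubling on $X_\eps$ and on $\clX$.
\item If $\mu$ supports a $p$-Poincar\'e inequality for radii up to $R_0$,
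then $\mub$ supports a global $p$-Poincar\'e inequality on $X_\eps$ and on
$\clX$.
\end{enumerate}
The constants depend only on $\de$, $\eps$, $\be$, $C_d$, $R_0$ and, in
\textup{(b)}, on $p$ and the local Poincar\'e constants.
\end{thm}

\begin{thm}\label{thm-sharp}
Let $c<\frac94$. Then there is a locally compact roughly starlike Gromov
hyperbolic metric graph $X$, with a measure $\mu$ which is doubling with some
constant $C_d$ and supports a $1$-Poincar\'e inequality, both for radii up to
some $R_0$, such that
\[
 \mub(X)=\infty\quad\text{for some }\be>\frac{c\log C_d}{R_0}.
\]
For this $\be$, the measure $\mub$ is not globally doubling on any $X_\eps$.
\end{thm}

A particular space may of course admit smaller $\be$. To describe the exact
range, let $B_z=B(z,R_0)$ and define the \emph{shadow} of $z\in X$ by
\[
 S(z)=\{y\in X:\text{some geodesic from $z_0$ to $y$ meets }\overline{B}_z\}.
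\]
Let $\be_*$ be the infimum of all $h>0$ for which there is $C_h$ such that
\begin{equation}\label{eq-crit}
 \mu(S(z)\cap B(z,R))\le C_he^{hR}\mu(B_z)
 \quad\text{for all $z\in X$ and $R>0$}.
\end{equation}

\begin{thm}\label{thm-char}
Let $X$, $\mu$, $\eps$ and $p$ be as in Theorem~\ref{thm-main}, and let
$\be>0$. Then $\mub$ is globally doubling on $X_\eps$, or equivalently on
$\clX$, if and only if $\be>\be_*$. Part~\textup{(b)} of
Theorem~\ref{thm-main} holds for all such $\be$.
\end{thm}

Thus the admissible $\be$ always form an open half-line, which does not
depend on $\eps$.

The factor $\frac94$ comes from a volume estimate which holds in geodesic
spaces without any hyperbolicity (Theorem~\ref{thm-growth}). It is well known
that doubling at a fixed scale bounds the exponential growth rate, see
Besson--Courtois--Gallot--Sambusetti~\cite[Section~3.3]{BCGS},
Besson--Gallot~\cite{BG} and \cite[Lemma~3.5]{BBS}. In \cite{BBS}, the number
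of balls in a cover and their measures are estimated separately. We instead
average over the centers with respect to $\mu$, and in this way advance the
distance $\frac43R_0$ at the price of three doublings. The graphs in
Theorem~\ref{thm-sharp} are built so that this procedure loses almost nothing.

The paper is organized as follows. Section~\ref{sect-prelim} contains the
definitions and the geometric facts about $X_\eps$ that we need. The volume
estimate is proved in Section~\ref{sect-growth}. The doubling property and
the Poincar\'e inequality are treated in Sections~\ref{sect-doubling}
and~\ref{sect-PI}, which complete the proofs of Theorems~\ref{thm-main}
and~\ref{thm-char}. Section~\ref{sect-sharp}, which can be read
independently, contains the proof of Theorem~\ref{thm-sharp}.

\section{Gromov hyperbolic spaces and uniformization}\label{sect-prelim}

Balls are open, and measures are Borel measures. A measure $\mu$ is
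\emph{doubling for radii up to $R_0$}, with constant $C_d$, if
\[
 0<\mu(B(x,2r))\le C_d\mu(B(x,r))<\infty
 \quad\text{for all $x$ and all $0<r\le R_0$}.
\]
A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for all $x,y$ and every rectifiable curve
$\gamma$ joining them. We say that $\mu$ supports a \emph{$p$-Poincar\'e
inequality for radii up to $R_0$}, with dilation $\lambda\ge1$, if
\[
 \fint_{B}|u-u_B|\,d\mu\le Cr\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B$ of radius $r\le R_0$, all bounded measurable $u$ and all
upper gradients $g$ of $u$. Here $u_B=\fint_Bu\,d\mu$ is the mean value. The
two properties are \emph{global} if they hold for all radii. Our spaces are
connected, so using the diameter of $B$ instead of $r$, as in \cite{BBS},
gives an equivalent definition. Since
$\fint_B|u-u_B|\,d\mu\le2\fint_B|u-a|\,d\mu$ for every $a\in\mathbf R$, it is
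enough to verify the inequality with some constant in place of $u_B$. We
write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

A complete unbounded geodesic space is \emph{Gromov $\de$-hyperbolic} if each
side of every geodesic triangle lies in the closed $\de$-neighborhood of the
other two sides. It is \emph{roughly starlike} if every point is within a
fixed distance of some geodesic ray from $z_0$.

\medskip
\emph{In the rest of this section, $X$ is a locally compact Gromov
$\de$-hyperbolic space, $z_0\in X$ and $0<\eps\le\eps_0(\de)$.}
\medskip

The Hopf--Rinow theorem shows that $X$ is proper. In particular, shadows are
closed. Put $|x|=d(x,z_0)$ and $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. For
every geodesic $[x,y]$,
\begin{equation}\label{eq-dist-geod}
 \dist(z,[x,y])\le(x|y)_z+2\de.
\end{equation}
Indeed, by connectedness some $w\in[x,y]$ is within distance $\de$ of both
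$[z,x]$ and $[z,y]$. Then $d(z,w)+d(w,x)\le d(z,x)+2\de$, and adding the
corresponding inequality for $y$ gives \eqref{eq-dist-geod}.

The restriction on $\eps$ will only be used through the following estimate
from \cite[Lemma~4.10]{BHK}: there is $A=A(\de)\ge1$ such that
\begin{equation}\label{eq-BHK}
 \frac{e^{-\eps(x|y)_{z_0}}}{\eps}\min\{1,\eps d(x,y)\}\le Ad_\eps(x,y),
 \qquad x,y\in X.
\end{equation}
It is a consequence of the Gehring--Hayman theorem \cite[Theorem~5.1]{BHK}
and does not require rough starlikeness.

Let $B_\eps(x,r)$ denote balls in $X_\eps$, and put
\[
 \sig(x)=\frac{e^{-\eps|x|}}{\eps}\quad\text{and}\quad
 Q(z,L)=B_\eps(z,L\sig(z)).
\]
The function $\sig$ takes over the role played in \cite{BBS} by the distance
to the boundary. After length $t$ along a curve starting at $x$, the density
$e^{-\eps|\cdot|}$ has changed at most by a factor $e^{\eps t}$. Integration
gives
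\begin{equation}\label{eq-local}
 \sig(x)(1-e^{-\eps d(x,y)})\le d_\eps(x,y)\le\sig(x)(e^{\eps d(x,y)}-1).
\end{equation}
Consequently,
\begin{equation}\label{eq-small}
 B\Bigl(x,\frac t{2\eps}\Bigr)\subset Q(x,t)\subset
 B\Bigl(x,\frac{2t}\eps\Bigr),\qquad 0<t\le\tfrac12.
\end{equation}
It also follows from \eqref{eq-local} that
\begin{equation}\label{eq-sig}
 |\sig(x)-\sig(y)|\le d_\eps(x,y).
\end{equation}
If $x$ lies on a geodesic from $z_0$ to $y$, then integrating along it shows
that equality holds in \eqref{eq-sig}. In particular, $B_\eps(x,r)=X$ when
$r\ge2/\eps$.

\begin{lem}\label{lem-geom}
\leavevmode
\begin{enumerate}
\item\label{g-a} If $w$ lies on a geodesic from $z_0$ to $y$, $d(z,w)\le D$
and $d(y,y')\le D$, then $y'\in Q(z,2e^{2\eps D})$.
\item\label{g-b} For each $L\ge1$ there is $D=D(L,\de,\eps)$ such that every
geodesic from $z_0$ to a point of $Q(z,L)$ contains a point $w$ with
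$d(z,w)\le D$.
\item\label{g-c} If $\frac18\sig(x)<r\le2/\eps$, then there is $z\in X$ such
that $\frac12r\le\sig(z)\le8r$ and
\[
 Q(z,\tfrac1{16})\subset B_\eps(x,r)\subset B_\eps(x,2r)\subset Q(z,5).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\ref{g-a} We have $\sig(y)\le\sig(w)\le e^{\eps D}\sig(z)$ and
$d_\eps(w,y)\le\sig(w)$. Thus, by \eqref{eq-local},
\[
 d_\eps(z,y')\le(e^{\eps D}-1)\sig(z)+\sig(w)+(e^{\eps D}-1)\sig(w)
 <2e^{2\eps D}\sig(z).
\]

\ref{g-b} Let $y\in Q(z,L)$. If $\eps d(y,z)<1$, take $w=y$. Otherwise
\eqref{eq-BHK} gives
\[
 (z_0|y)_z=|z|-(y|z)_{z_0}\le\frac{\log(AL)}\eps,
\]
and \eqref{eq-dist-geod} applies.

\ref{g-c} Choose $z$ on a geodesic from $z_0$ to $x$ with
$\sig(z)=\max\{\sig(x),\frac12r\}$. Then $\frac12r\le\sig(z)\le8r$ and
$d_\eps(x,z)=\sig(z)-\sig(x)<\frac12r$, from which the inclusions follow.
\end{proof}

\section{Local doubling and volume growth}\label{sect-growth}

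\emph{In this section, $X$ is an unbounded proper geodesic space, and $\mu$
is doubling on $X$ for radii up to $R_0$, with constant $C_d$.}

\begin{thm}\label{thm-growth}
Let $\La=C_d^3-C_d^2$. Then $\La>\frac43$ and
\[
 \mu(B(x,R))\le4\La^{3R/(4R_0)}\mu(B(x,2R_0))
 \quad\text{for all $x\in X$ and $R>0$}.
\]
\end{thm}

\begin{proof}
Take four points on a geodesic with consecutive distances $\frac12R_0$. The
balls of radius $\frac14R_0$ around them are disjoint, and their union is
contained in $8B$, where $B$ is one of them with least measure. Hence
$C_d^3\ge4$. So $C_d>\frac32$ and $\La=C_d^3(1-1/C_d)>\frac43$.

Let $s=\frac13R_0$ and $V(x)=\mu(B(x,6s))$, which is a lower semicontinuous
function of $x$. Put
\[
 G_k=\sup_{x\in X}\frac{\mu(B(x,(6+4k)s))}{V(x)},\qquad k=0,1,\dots,
\]
so that $G_0=1$. We claim that
\begin{equation}\label{eq-rec}
 G_{k+1}\le1+\La G_k.
\end{equation}
Fix $x$, and let $R=(6+4k)s$ and $F=B(x,6s)\setminus B(x,3s)$. The doubling
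property gives $\mu(F)\le(1-1/C_d)V(x)$.

Consider $z\in B(x,R+4s)\setminus B(x,6s)$, and let $m$ be the point at
distance $5s$ from $x$ on a geodesic from $x$ to $z$. Then
\[
 B(m,s)\subset F\cap B(z,R).
\]
For every $y\in B(m,s)$, doubling at the radii $3s$, $2s$ and $s$ shows that
\[
 V(y)\le C_d\mu(B(y,3s))\le C_d\mu(B(m,4s))\le C_d^3\mu(B(m,s)).
\]
Therefore
\[
 1\le C_d^3\int_{B(m,s)}\frac{d\mu(y)}{V(y)}
 \le C_d^3\int_{F\cap B(z,R)}\frac{d\mu(y)}{V(y)}.
\]
The last expression does not involve $m$. Integrating with respect to $z$ and
using Tonelli's theorem, we get
\[
 \mu(B(x,R+4s))-V(x)\le C_d^3\int_F\frac{\mu(B(y,R))}{V(y)}\,d\mu(y)
 \le C_d^3G_k\mu(F)\le\La G_kV(x).
\]
This proves \eqref{eq-rec}. It follows that
$G_k\le1+\La+\dots+\La^k\le4\La^k$. For a general $R>0$, we apply this with
$k=\lfloor R/(4s)\rfloor$, for which $(6+4k)s>R$.
\end{proof}

\section{When $\mub$ is globally doubling on $X_\eps$}\label{sect-doubling}

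\emph{In this section, $X$ is a locally compact Gromov $\de$-hyperbolic
space, $\mu$ is doubling for radii up to $R_0$ with constant $C_d$,
$0<\eps\le\eps_0(\de)$ and $\be>0$.}

\medskip

Since $X$ is geodesic, $\mu$ is doubling for radii up to any fixed $R$, with
a constant depending only on $C_d$ and $R/R_0$, by
\cite[Proposition~3.2]{BBS}. The weight $e^{-\be|\cdot|}$ is comparable to a
constant on each ball of bounded radius, so $\mub$ is also doubling on
$(X,d)$ for radii up to $R$. We will freely use two standard consequences.
Balls in $(X,d)$ with fixed radii, whose centers are a bounded distance
apart, have comparable measures. Also, an $R_0$-separated set has a bounded
number of points in each ball of radius $R$.

Fix a maximal $R_0$-separated set $N\subset X$. The balls $B_v$, $v\in N$,
cover $X$.

\begin{prop}\label{prop-doubling}
The following are equivalent.
\begin{enumerate}
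\item\label{d-a} $\be>\be_*$.
\item\label{d-b} $\mub(S(z))\lesssim\mub(B_z)$ for all $z\in X$.
\item\label{d-c} $\mub$ is globally doubling on $X_\eps$.
\end{enumerate}
If \eqref{eq-crit} holds with $0<h<\be$, then the constants in \ref{d-b} and
\ref{d-c} depend only on $h$, $C_h$, $\de$, $\eps$, $\be$, $C_d$ and $R_0$.
\end{prop}

The implication \ref{d-b}$\,\Rightarrow\,$\ref{d-c} is a version, in terms of
shadows, of the comparison with the largest Whitney ball in
\cite[Section~4]{BBS} and \cite[Proposition~3.3]{Butler}. The implication
\ref{d-c}$\,\Rightarrow\,$\ref{d-a} is analogous to the self-improvement of
the Aikawa condition, for which we refer to Lehrb\"ack~\cite{Lehr} and
Dyda--Ihnatsyeva--Lehrb\"ack--Tuominen--V\"ah\"akangas~\cite{DILTV}.

\begin{proof}
If $y\in S(z)$ and $w\in\overline B_z$ lies on a geodesic from $z_0$ to $y$,
then
\begin{equation}\label{eq-shadow}
 d(y,z)\le|y|-|w|+R_0\le|y|-|z|+2R_0.
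\end{equation}

\ref{d-a}$\,\Rightarrow\,$\ref{d-b} Choose $h<\be$ satisfying
\eqref{eq-crit}. By \eqref{eq-shadow},
\begin{align*}
 \mub(S(z))&\lesssim e^{-\be|z|}\sum_{k=1}^\infty e^{-\be k}
   \mu(S(z)\cap B(z,k))\\
 &\lesssim e^{-\be|z|}\mu(B_z)\sum_{k=1}^\infty e^{(h-\be)k}
 \lesssim\mub(B_z).
\end{align*}

\ref{d-b}$\,\Rightarrow\,$\ref{d-c} It suffices to consider $B_\eps(x,r)$
with $r\le2/\eps$. If $r=t\sig(x)$ with $t\le\frac18$, then \eqref{eq-small}
gives
\[
 \mub(B_\eps(x,2r))\le\mub\Bigl(B\Bigl(x,\frac{4t}\eps\Bigr)\Bigr)
 \lesssim\mub\Bigl(B\Bigl(x,\frac t{2\eps}\Bigr)\Bigr)\le\mub(B_\eps(x,r)).
\]
Otherwise, let $z$ be given by Lemma~\ref{lem-geom}\,\ref{g-c}, and $D$ by
Lemma~\ref{lem-geom}\,\ref{g-b} with $L=5$. Then $Q(z,5)$ is covered by the
shadows $S(v)$ with $v\in N\cap B(z,D+R_0)$. The number of such $v$ is
bounded, and each satisfies $\mub(S(v))\lesssim\mub(B_v)\simeq\mub(B_z)$.
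Using \eqref{eq-small} again, we conclude that
\[
 \mub(B_\eps(x,2r))\le\mub(Q(z,5))\lesssim\mub(B_z)
 \lesssim\mub(Q(z,\tfrac1{16}))\le\mub(B_\eps(x,r)).
\]
These estimates also show that all balls have positive and finite measure.

\ref{d-c}$\,\Rightarrow\,$\ref{d-a} Let $L=2e^{2\eps R_0}$. By
Lemma~\ref{lem-geom}\,\ref{g-a}, global doubling and \eqref{eq-small}, we
have for every $v\in X$,
\begin{equation}\label{eq-nbhd}
 \bigcup_{y\in S(v)}B_y\subset Q(v,L)\quad\text{and}\quad
 \mub(Q(v,L))\lesssim\mub(B_v).
\end{equation}
Fix $z\in X$. For $k=1,2,\dots$, put
\[
 E_k=\{w\in S(z):|w|=|z|+kR_0\},\quad U_k=\bigcup_{w\in E_k}B_w,\quad
 t_k=\sum_{l=k}^\infty\mub(U_l).
\]
No point belongs to more than two of the sets $U_l$, so
$t_1\lesssim\mub(B_z)<\infty$ by \eqref{eq-nbhd}.

If $y\in S(z)$ and $|y|\ge|z|+kR_0$, then a geodesic from $z_0$ to $y$ which
meets $\overline B_z$ also meets $E_k$. Let $N_k$ be a maximal
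$R_0$-separated subset of $E_k$. It follows that
$E_l\subset\bigcup_{v\in N_k}S(v)$ for all $l\ge k$. By \eqref{eq-nbhd} and
the bounded overlap of the balls $B_v\subset U_k$, $v\in N_k$,
\[
 t_k\le2\sum_{v\in N_k}\mub(Q(v,L))\le C\mub(U_k)=C(t_k-t_{k+1}),
\]
where $C>1$ is independent of $z$ and $k$. Choose $0<\eta<\be$ so that
$1-1/C\le e^{-\eta R_0}$. Iteration gives
$\mub(U_k)\le t_k\lesssim e^{-\eta kR_0}\mub(B_z)$, and hence
\[
 \mu(U_k)\lesssim e^{(\be-\eta)kR_0}\mu(B_z).
\]
Now let $y\in S(z)\cap B(z,R)$. If $|y|<|z|+R_0$, then $y\in B(z,3R_0)$ by
\eqref{eq-shadow}. Otherwise $y\in U_k$ with
$k=\lfloor(|y|-|z|)/R_0\rfloor\le R/R_0$. Summing over these $k$ proves
\eqref{eq-crit} with $h=\be-\eta$.
\end{proof}

\begin{remark}
As $S(z_0)=X$, the number $\be_*$ is at least the volume entropy
$\limsup_{R\to\infty}R^{-1}\log\mu(B(z_0,R))$. If a group of
measure-preserving isometries acts cocompactly, then every $z$ can be moved
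to within a bounded distance of $z_0$, and so equality holds. This agrees
with the threshold in \cite[Theorem~1.4]{Butler}. In general the two numbers
differ. For instance, let $X=[0,\infty)$, $z_0=0$ and $d\mu=e^{f}\,dt$, where
$f\ge0$ is $1$-Lipschitz, $f(t)=o(t)$ as $t\to\infty$, and $f'=1$ on
arbitrarily long intervals. Then the entropy is $0$, while $\be_*=1$.
\end{remark}

\section{The Poincar\'e inequality on $X_\eps$}\label{sect-PI}

\emph{We keep the assumptions and notation of Section~\ref{sect-doubling},
and let $1\le p<\infty$. All mean values in this section are taken with
respect to $\mub$.}

\medskip

For roughly starlike $X$, the next result follows from
Proposition~\ref{prop-doubling} and \cite[Theorem~1.3]{Butler}, which builds
on \cite[Section~6]{BBS}. The chaining argument below covers the general case.

\begin{prop}\label{prop-PI}
If $\be>\be_*$ and $\mu$ supports a $p$-Poincar\'e inequality for radii up to
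$R_0$, then $\mub$ supports a global $p$-Poincar\'e inequality on $X_\eps$.
\end{prop}

\begin{proof}
Let $u$ be bounded and measurable, with upper gradient $g$ in $X_\eps$. Then
$\eps\sig g$ is an upper gradient of $u$ in $X$. Since $X$ is geodesic,
\cite[Theorem~5.3]{BBS} shows that $\mu$ supports a $p$-Poincar\'e inequality
with dilation $1$ for radii up to any fixed $R$. Both $\sig$ and
$e^{-\be|\cdot|}$ are comparable to constants on such balls, and so
\begin{equation}\label{eq-locPI}
 \fint_B|u-u_B|\,d\mub\lesssim s\sig(x)\biggl(\fint_Bg^p\,d\mub\biggr)^{1/p}
 \quad\text{if $B=B(x,s)$ and $s\le R$}.
\end{equation}
Recall from Proposition~\ref{prop-doubling} that $\mub$ is globally doubling
on $X_\eps$.

Consider $B_\eps(x,r)$, where we may assume that $r\le2/\eps$. If
$r=t\sig(x)$ with $t\le\frac18$, then
$B_\eps(x,r)\subset B(x,2t/\eps)\subset B_\eps(x,4r)$ by \eqref{eq-small},
and the required inequality follows from \eqref{eq-locPI}.

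Otherwise, let $z$ be given by Lemma~\ref{lem-geom}\,\ref{g-c}, and $D$ by
Lemma~\ref{lem-geom}\,\ref{g-b} with $L=5$. Put $D'=D+5R_0$ and
\[
 Q=Q(z,5),\quad B'=B(z,D'),\quad Q'=Q(z,2e^{2\eps D'}),\quad
 H=\biggl(\fint_{Q'}g^p\,d\mub\biggr)^{1/p}.
\]
Then $B_\eps(x,r)\subset Q$ and $B'\subset Q'\subset B_\eps(x,\lambda r)$,
where $\lambda=1+16e^{2\eps D'}$. All these sets have $\mub$-measure
comparable to $\mub(B_z)$. Moreover, $\sig\lesssim r$ on $Q'$, by
\eqref{eq-sig}. It suffices to show that
\begin{equation}\label{eq-goal}
 \int_Q|u-u_{B'}|\,d\mub\lesssim rH\mub(Q').
\end{equation}

Let $N'=\{v\in N:4B_v\subset Q'\}$, and for $v\in N'$ put
\[
 u_v=u_{4B_v}\quad\text{and}\quad
 H_v=\biggl(\fint_{4B_v}g^p\,d\mub\biggr)^{1/p}.
\]
If $v,v'\in N'$ and $d(v,v')<3R_0$, then $B_v\subset4B_v\cap4B_{v'}$.
Comparing both means with $u_{B_v}$ and using \eqref{eq-locPI}, we get
\begin{equation}\label{eq-step}
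 |u_v-u_{v'}|\lesssim r(H_v+H_{v'}).
\end{equation}

Let $y\in Q$. On a geodesic from $z_0$ to $y$, choose successive points
$w_0,\dots,w_k=y$ with $d(z,w_0)\le D$ and $d(w_i,w_{i+1})\le R_0$. Choose
$v_i\in N$ with $w_i\in B_{v_i}$. Then $y\in S(v_i)$, and $v_i\in N'$ by
Lemma~\ref{lem-geom}\,\ref{g-a}. Also $d(v_i,v_{i+1})<3R_0$,
$4B_{v_0}\subset B'$ and $y\in B_{v_k}$. These properties of the $v_i$
persist when loops are erased from the sequence, so we may assume that the
$v_i$ are distinct. By \eqref{eq-locPI} applied to $B'$, we have
$|u_{v_0}-u_{B'}|\lesssim rH$. Together with \eqref{eq-step}, this gives
\[
 |u(y)-u_{B'}|\lesssim rH+\sum_{v\in N'}
 \bigl(\chi_{B_v}(y)|u(y)-u_v|+rH_v\chi_{S(v)}(y)\bigr).
\]
We integrate over $Q$, and use \eqref{eq-locPI} and
Proposition~\ref{prop-doubling}\,\ref{d-b}, to obtain
\[
 \int_Q|u-u_{B'}|\,d\mub\lesssim rH\mub(Q)+r\sum_{v\in N'}H_v\mub(4B_v).
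\]
The balls $4B_v\subset Q'$ have bounded overlap. By H\"older's inequality,
the last sum is therefore at most
\[
 \biggl(\sum_{v\in N'}\int_{4B_v}g^p\,d\mub\biggr)^{1/p}
 \biggl(\sum_{v\in N'}\mub(4B_v)\biggr)^{1-1/p}\lesssim H\mub(Q'),
\]
which proves \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
The statements about $X_\eps$ are Propositions~\ref{prop-doubling}
and~\ref{prop-PI}. Let $B$ be a ball in $\clX$ with radius $r$, and choose
$x\in X$ at distance less than $\frac12r$ from its center. Then
\[
 B_\eps(x,\tfrac12tr)\subset X\cap tB\subset B_\eps(x,2tr)
 \quad\text{for all }t\ge1.
\]
As $\mub(\clX\setminus X)=0$, the doubling properties on $X_\eps$ and $\clX$
are equivalent. Upper gradients on $\clX$ restrict to upper gradients on
$X_\eps$, so the same inclusions carry the Poincar\'e inequality over to
$\clX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
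By Theorem~\ref{thm-growth}, condition \eqref{eq-crit} holds with $h=\be_1>0$
and $C_h=4C_d$. Hence $\be_*\le\be_1<9(\log C_d)/(4R_0)$, and
Theorem~\ref{thm-char} applies. The dependence of the constants follows from
Proposition~\ref{prop-doubling} and the proof of Proposition~\ref{prop-PI}.
\end{proof}

\section{The factor $\frac94$ is optimal}\label{sect-sharp}

\emph{In this section, $n$ is a positive integer. The constants implicit in
$\lesssim$ and $\simeq$ are absolute, and in particular independent of $n$.}

\medskip

We shall attach paths of length $4n$ to all vertices of a regular tree. The
paths merge and become heavier as they leave the tree, so that many points
share the same heavy vertices. This makes the doubling constant small
compared with the growth of the tree. Both the merging and the weights are
governed by the function
\[
 \psi(t)=\min\{4t,\ 2t+2n,\ t+4n,\ 8n\},\qquad t\ge0.
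\]
It is concave, nondecreasing and $4$-Lipschitz, takes integer values at
integers, and changes slope at $n$, $2n$ and $4n$.

\begin{lem}\label{lem-psi}
If $j\ge0$ and $0\le r\le3n$, then
\begin{align}
 8\psi(j+2r)&\le8\psi(j+r)+16n,\label{eq-psi1}\\
 5\psi(j)+12(2r-j)&\le8\psi(j+r)+16n.\label{eq-psi2}
\end{align}
\end{lem}

\begin{proof}
On $[0,n]$, $[n,2n]$ and $[2n,\infty)$, the function $\psi(t)+2n$ is at least
$4t+2n$, $2t+4n$ and $8n$, respectively. Thus $\psi(2t)\le\psi(t)+2n$ for all
$t$, and \eqref{eq-psi1} follows with $t=j+r$.

In \eqref{eq-psi2}, the left-hand side is affine in $r$ and the right-hand
side is concave. The case $r=0$ is trivial, so only $r=3n$ remains. If
$j\le n$, then both sides equal $72n+8j$. If $j\ge n$, then the right-hand
side equals $80n$, while the left-hand side is at most
$5(2j+2n)+72n-12j=82n-2j\le80n$.
\end{proof}

Let $Y$ be the comb with vertices $(i,j)\in\mathbf Z\times\{0,\dots,4n\}$,
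in which $(i,0)$ is joined to $(i+1,0)$, and $(i,j)$ is joined to $(i,j+1)$
for $j<4n$. Denote its graph distance by $d_Y$, and put
\[
 \tau(i,j)=12i-5\psi(j).
\]
A \emph{dyadic interval} is an interval $[k2^{-l},(k+1)2^{-l})$, where
$k,l\in\mathbf Z$ and $k\ge0$.

The vertices of the graph $X=X^{(n)}$ are the triples $(i,j,I)$, where
$(i,j)\in Y$ and $I$ is a dyadic interval of length $2^{-\tau(i,j)}$. We say
that $(i,j,I)$ \emph{lies over} $(i,j)$. Two vertices are joined by an edge
of unit length if they lie over neighbors in $Y$ and their intervals
intersect. The vertex $v=(i,j,I)$ is given the weight
\[
 \omega(v)=2^{8\psi(j)}.
\]
On the edge between $v$ and $v'$, we let $\mu$ be $\omega(v)+\omega(v')$
times the length measure.

Along an edge of $Y$, the function $\tau$ changes by at most $20$. Hence the
degrees in $X$ are at most $3\cdot2^{20}$. The weights of neighbors differ at
most by a factor $2^{32}$. The vertices with $j=0$ span a tree $T$, in which
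every vertex has one parent and $2^{12}$ children. It is connected because
any two dyadic intervals lie in $[0,2^{12k})$ for large $k$. Every vertex of
$X$ is within $4n$ steps of $T$. Thus $X$, with its length metric $d$, is an
unbounded proper geodesic space. Fix a vertex $z_0\in T$.

For a vertex $v$ and an integer $r\ge0$, let $W(v,r)$ be the total weight of
the vertices at distance at most $r$ from $v$. The following is the key
estimate.

\begin{lem}\label{lem-W}
For every vertex $v$ and every integer $0\le r\le3n$,
\[
 W(v,2r)\le65n^22^{16n}W(v,r).
\]
\end{lem}

\begin{proof}
Let $v=(i,j,I)$ and $y=(i,j)$. In at most $r$ steps from $v$ we can reach a
vertex over $(i,\min\{j+r,4n\})$. Since $\psi$ is constant on $[4n,\infty)$,
it follows that
\[
 W(v,r)\ge2^{8\psi(j+r)}.
\]
There are at most $(12n+1)(4n+1)\le65n^2$ vertices $y'=(i',j')\in Y$ with
$d_Y(y,y')\le2r$. It therefore suffices to show that the vertices over each
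such $y'$ contribute at most $2^{8\psi(j+r)+16n}$ to $W(v,2r)$.

Fix $y'$, and let $y''=(i'',j'')$ minimize $\tau$ among the vertices of $Y$
satisfying
\begin{equation}\label{eq-between}
 d_Y(y,y'')+d_Y(y'',y')\le2r.
\end{equation}
Consider a path in $X$, with at most $2r$ edges, from $v$ to a vertex over
$y'$. All intervals along the path have length at most $2^{-\tau(y'')}$, and
consecutive ones intersect. Hence they all lie in the dyadic interval of
length $2^{-\tau(y'')}$ which contains $I$. So there are at most
$2^{\tau(y')-\tau(y'')}$ possible end points, and their total weight is at
most $2^E$, where
\[
 E=\tau(y')-\tau(y'')+8\psi(j')=12(i'-i'')+5\psi(j'')+3\psi(j').
\]

If $i'\le i''$, then $E\le8\psi(j+2r)$, because $j',j''\le j+2r$. The
required bound then follows from \eqref{eq-psi1}.

If $i'>i''$, then $d_Y(y'',y')=j''+(i'-i'')+j'$. Using $3\psi(j')\le12j'$,
$d_Y(y,y'')\ge|j-j''|$ and \eqref{eq-between}, we get
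\[
 E\le5\psi(j'')+12(2r-j''-|j-j''|)\le5\psi(j)+12(2r-j).
\]
The last inequality follows from the monotonicity of $\psi$ when $j''\le j$,
and from $5\psi(j'')-5\psi(j)\le20(j''-j)\le24(j''-j)$ when $j''>j$. An
application of \eqref{eq-psi2} finishes the proof.
\end{proof}

\begin{prop}\label{prop-example}
Let $R_0=3n$. Then the following hold.
\begin{enumerate}
\item\label{e-a} $\mu$ is doubling for radii up to $R_0$, with constant
$K_n=C_0n^22^{16n}$, where $C_0\ge1$ is an absolute constant.
\item\label{e-b} $\mu$ supports a $1$-Poincar\'e inequality for radii up to
$R_0$.
\item\label{e-c} $X$ is Gromov hyperbolic and roughly starlike.
\item\label{e-d} $\mub(X)=\infty$ whenever $0<\be\le12\log2$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{e-a} Let $x\in X$, and let $v$ be a vertex nearest to $x$. If $r\le2$,
then the bounds on the degrees and on the ratios of neighboring weights give
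\[
 \mu(B(x,2r))\simeq r\omega(v)\simeq\mu(B(x,r)).
\]
The same bounds show that $W(v,k+1)\lesssim W(v,k)$ for all $k\ge0$. Now let
$2<r\le3n$ and $k=\lfloor r\rfloor$. Every edge meeting $B(x,2r)$ has both
end points within distance $2k+4$ of $v$. Every edge with an end point within
distance $k-2$ of $v$ is contained in $B(x,r)$. Thus, by Lemma~\ref{lem-W},
\begin{align*}
 \mu(B(x,2r))&\lesssim W(v,2k+4)\lesssim W(v,2k)\lesssim n^22^{16n}W(v,k)\\
 &\lesssim n^22^{16n}W(v,k-2)\le n^22^{16n}\mu(B(x,r)).
\end{align*}

\ref{e-b} Let $\ell$ be the length measure on $X$, and let $B$ be a ball of
radius $r\le R_0$. Any two points in $B$ are joined by an injective path in
$B$. So if $g$ is an upper gradient of $u$, then the oscillation of $u$ on
$B$ is at most $\int_Bg\,d\ell$. Since $\ell(B)\le C(n)r$ and
$\ell\le\mu\le2^{64n+1}\ell$, we obtain
\[
 \fint_B|u-u_B|\,d\mu\le\ell(B)\fint_Bg\,d\ell\le C'(n)r\fint_Bg\,d\mu.
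\]

\ref{e-c} Define $\pi(i,j,I)=(i,0,I_0)$, where $I_0$ is the leftmost dyadic
subinterval of $I$ of length $2^{-12i}$. Then $\pi$ fixes the vertices of
$T$. If $v$ and $v'$ are neighbors over $(i,j)$ and $(i,j+1)$, then the
intervals of $\pi(v)$ and $\pi(v')$ lie in a common dyadic interval of length
at most $2^{-12i+40n}\le2^{-12(i-4n)}$. Hence $d_T(\pi(v),\pi(v'))\le8n$,
where $d_T$ is the length metric of $T$. It follows that $d\le d_T\le8nd$ on
the vertices of $T$, and so the inclusion $T\to X$ is a quasiisometry. As
Gromov hyperbolicity of geodesic spaces is a quasiisometric invariant
\cite[Theorem~III.H.1.9]{BH}, the space $X$ is Gromov hyperbolic.

Each vertex $v\in T$ lies on a geodesic ray of $T$ starting at $z_0$. Let
$v_k$ tend to infinity along this ray. By the stability of quasigeodesics
\cite[Theorem~III.H.1.7]{BH}, geodesics in $X$ from $z_0$ to $v_k$ pass, for
large $k$, within a distance $M$ of $v$, where $M$ depends only on $n$. By
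Ascoli's theorem, a subsequence of them converges to a geodesic ray with the
same property. Since all of $X$ is within a bounded distance of $T$, it is
roughly starlike.

\ref{e-d} There are $2^{12k}$ edges in $T$ joining the descendants of $z_0$
in generation $k$ to their parents. Each of them has $\mu$-measure $2$ and
lies within distance $k$ of $z_0$. Therefore
\[
 \mub(X)\ge\sum_{k=1}^\infty2^{12k}e^{-\be k}=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Take $X=X^{(n)}$, $R_0=3n$, $C_d=K_n$ and $\be=12\log2$. Then
\[
 \frac{\be R_0}{\log C_d}=\frac{36n\log2}{16n\log2+2\log n+\log C_0}
 \to\frac94\quad\text{as }n\to\infty,
\]
so this quotient exceeds $c$ for large $n$. The remaining properties are
given by Proposition~\ref{prop-example}. Finally, a globally doubling measure
on the bounded space $X_\eps$ would have to be finite.
\end{proof}

\begin{remark}
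The examples are asymptotically extremal for all large doubling constants.
Let $b(K)$ be the supremum of $\be_*R_0$ over all $X$, $z_0$, $\mu$ and $R_0$
as in Theorem~\ref{thm-main} with $C_d=K$. For large $K$, choose $n$ with
$K_n\le K<K_{n+1}$. Then $n+1\le\log K$, and $b(K)\ge36n\log2$ by
Proposition~\ref{prop-example} and Theorem~\ref{thm-char}. Together with
Theorem~\ref{thm-growth}, this gives
\[
 \tfrac94\log K-\tfrac92\log\log K-C\le b(K)<\tfrac94\log K
\]
with an absolute constant $C$. We make no claim that the lower-order terms
are sharp.
\end{remark}

\end{document}
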